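\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\theoremstyle{remark}
\newtheorem*{notations}{Notations}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\renewcommand{\O}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\aa}{\mathfrak a}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
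\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{abstract}
We determine the structure of coherent sheaves on all simple non-algebraic
complex tori outside an explicit class of Kuga--Satake type, whose members have
dimension a power of two. Every reflexive sheaf is locally free, and is an
iterated extension of direct images of line bundles under isogenies. The same
holds for any torus built from these simple ones. As consequences, we describe
the span of the Chern classes, and show that a simple torus whose dimension is
not a power of two has the resolution property only if it is projective. On a
general intermediate Jacobian, bundles of different slopes are glued by
indefinite theta forms.
\end{abstract}

\title{Theta bundles on non-algebraic complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

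\section{Introduction}

Every complex torus $X=\C^n/\Lambda$ has a classical supply of holomorphic
vector bundles, namely the direct images
$$E=\pi_*L,$$
where $\pi:X'\to X$ is an isogeny and $L$ is a line bundle on $X'$. We call
them {\it theta bundles}. They are semi-homogeneous in the sense of Mukai
\cite{Mukai}, and can be written down by factors of automorphy. On an abelian
variety of dimension at least two they make up a very small part of the category
of coherent sheaves.

On a non-algebraic torus the usual ways of making further sheaves break down.
The basic example is a torus with an indefinite polarization, such as the
intermediate Jacobian of a Calabi--Yau threefold \cite{BL}. There the theta
divisor is missing, and theta functions give way to classes in higher
cohomology. Zharkov \cite{Zh} represented these {\it theta forms} by explicit
holomorphic cocycles. One would like to know whether such a torus carries any
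holomorphic objects which the line bundles and their theta forms do not account
for.

In dimension two it does: there are many bundles without subsheaves of smaller
rank \cite{EF}, and every coherent sheaf is a quotient of a bundle \cite{Sch}.
In higher dimension the answer has been known under hypotheses which leave
no room for a second Chern class. Voisin \cite{Vo} assumed that
$\NS(X)=0$ and that all Hodge classes of degree four are orthogonal to
$\omega^{n-2}$ for some K\"ahler class $\omega$. She showed that reflexive
sheaves are then built from flat line bundles, and so disproved the K\"ahler
version of the Hodge conjecture. Verbitsky \cite{Ve2} studied the whole category
of coherent sheaves when there are no Hodge classes of degree two or four, and
Hotchkiss \cite{Ho} treated twisted sheaves on the same tori. Rank two bundles
on simple three-dimensional tori come up in the classification of K\"ahler
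fourfolds \cite{Ca}, where Vikash \cite{Vi} uses the positivity of $c_2$
against all K\"ahler classes.

We make no assumption on the Hodge classes. Our main result (Theorems
\ref{thm:simple} and \ref{thm:tame}) is the following trichotomy.
{\it A simple complex torus is an abelian variety, or is a spin torus, or else
every reflexive sheaf on it is an iterated extension of theta bundles.}
Spin tori, defined in section 4, are modelled on the Kuga--Satake tori of
non-projective Hodge structures of K3 type and signature $(3,m)$. Their dimension
is always a power of two. Thus in every other dimension the theorem
covers all simple non-algebraic tori.

There are several consequences. On a simple torus of the third kind, the Chern
classes of coherent sheaves span exactly the ring generated by $\NS(X)$ and the
class of a point. A simple torus whose dimension is not a power of two is
projective as soon as the ideal of a point is a quotient of a vector bundle, or
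as soon as it has one reflexive sheaf which is not locally free. Bundles on a
general intermediate Jacobian are filtered by slope, with theta forms as
extension classes. We also prove a relative version, valid on an arbitrary
complex torus (Theorem \ref{thm:relative}).

The spin tori cannot be left out of the statement. They include all simple
non-algebraic tori of dimension two, and the four-dimensional tori on which
Markman \cite{Ma} realized the Cayley class as a Chern class. We do not know
whether spin tori of dimension eight or more carry such additional sheaves.

Section 2 collects the facts on analytic sheaves that we use. In section 3 we
show that a sheaf which stays irreducible on all finite covers has a
discriminant with three special properties. In section 4 we prove that only
abelian varieties and spin tori have a Hodge class with these properties. The
classification of sheaves is deduced in section 5. In the last section we return
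to indefinite polarizations and give examples.

The induction on the rank, and the use of the Bando--Siu theorem in it, follow
Voisin. The step showing that a connection is invariant under quaternions is
Verbitsky's argument for hyperholomorphic bundles \cite{Ve1}. The analysis of
weights is in the tradition of Satake and Deligne, and the role of complex
conjugation in it recalls the study by Dubickas and Smyth \cite{DS} of algebraic
numbers with conjugates on two circles. The new ingredients are the two rigidity
statements in Proposition \ref{prop:tight}, and the observation that they produce
a reflection which determines the Hodge group.

\begin{notations}
We write $X=V/\Lambda$, where $V$ is a real vector space of dimension $2n$ with
complex structure $J$, and identify $H^*(X,\R)$ with $\wedge^*V^*$. For
$\Delta\in\wedge^4V^*$ we put $\Delta[v,w]=\Delta(v,Jv,w,Jw)$. The {\it simple
factors} of $X$ are the successive quotients, up to isogeny, of a maximal chain
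of subtori. All sheaves are coherent analytic, and $\End_0$ stands for trace-free
endomorphisms.
\end{notations}

\section{Sheaves on complex tori}

\subsection{Irreducible sheaves}
A reflexive sheaf of rank $r>0$ is {\it irreducible} if it has no subsheaf of
rank strictly between $0$ and $r$. Such a sheaf is stable for every K\"ahler
class. It is {\it strongly irreducible} if its pull-back by every isogeny is
irreducible.

\begin{lemma}\label{lem:irr}
Let $X$ be a complex torus.

a) After pull-back by a suitable isogeny, any torsion free sheaf has a filtration
by saturated subsheaves whose quotients have strongly irreducible reflexive hulls.

b) The endomorphisms of an irreducible sheaf are scalars.

\noindent Suppose in addition that $X$ contains no divisors.

c) Sheaves modulo torsion form an abelian category of finite length. The reflexive
sheaves embed fully faithfully in it, and the irreducible ones are its simple
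objects.

d) Sections of a torsion free sheaf which are linearly independent over $\C$ are
linearly independent at the general point.
\end{lemma}
\begin{proof}
For (a), choose the isogeny and the filtration with the largest number of steps.
In (b) non-zero endomorphisms are injective, so they form a finite-dimensional
division algebra over $\C$. In (c) torsion sheaves are supported in codimension at
least two, and maps to reflexive sheaves extend over such sets. The length is
bounded by the rank. Finally, the coefficients of a minimal generic relation
among sections are meromorphic functions, and these are constant.
\end{proof}

\subsection{Subvarieties}
Let $\Sigma$ be an irreducible analytic subset of a torus, containing $0$. Let $A$
be the identity component of its stabilizer and $T$ the subtorus it generates.
By Ueno's theorem \cite[\S10]{Ue}, $\Sigma/A$ is of general type and $T/A$ is an
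abelian variety.

\begin{lemma}\label{lem:ueno}
a) If no simple factor of $X$ is an abelian variety, then every irreducible
analytic subset of $X$ is a translate of a subtorus.

b) Let $X$ be any torus and $Y$ a simple non-algebraic torus. An irreducible
analytic subset $\Sigma\subset X\times Y$ which is generically finite onto $X$ is a
translate of a subtorus.
\end{lemma}
\begin{proof}
In (a) we have $T=A$. In (b) the group $A\cap Y$ is finite. If $T$ contained $Y$,
then $Y$ would be isogenous to a subtorus of $T/A$. So $T\cap Y$ is finite, and
$\dim T\le\dim X=\dim\Sigma$.
\end{proof}

\subsection{Restriction to fibers}
Let $q$ be a proper submersion with fibers of dimension $\nu$. By a {\it general}
fiber we mean one over a point outside a set of measure zero. We use the
following standard consequences of generic flatness and of Grauert's theorems
\cite{BSt}. Restriction of a given sheaf to a general fiber preserves torsion
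freeness and reflexivity, and commutes with taking the dual and with $q_*$. The top
direct image $R^\nu q_*$ is right exact, so it commutes with restriction to
every fiber.

\section{The discriminant}

In this section $X$ is a simple non-algebraic torus of dimension $n\ge3$. By Lemma
\ref{lem:ueno} its proper analytic subsets are finite. So a reflexive sheaf $E$ of
rank $r$ is locally free outside a finite set $Z$. We study its discriminant
$$\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2\in H^4(X,\Q).$$

\subsection{The energy identity}
Choose a $J$-invariant Euclidean metric $g$ on $V$. If $E$ is stable, then by Bando
and Siu \cite[Theorem 3]{BS} it has a Hermite--Einstein metric on $X\setminus Z$
with square integrable curvature. This metric solves an elliptic system with
analytic coefficients, so it is real analytic \cite{Mo}.

Let $\nabla$ be the induced connection on $\End E$, and $F$ the trace-free part of
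the curvature of $E$. We regard vectors in $V$ as constant vector fields. Then each
$F(v,w)$ is a skew-Hermitian endomorphism of $E$, and
\begin{gather*}
F(Jv,Jw)=F(v,w),\qquad [\nabla_v,\nabla_w]=\ad F(v,w),\\
\nabla_uF(v,w)+\nabla_vF(w,u)+\nabla_wF(u,v)=0.
\end{gather*}

\begin{lemma}\label{lem:cw}
For any metric on $E|_{X\setminus Z}$ with square integrable curvature, the
constant form $\Delta(E)$ is the average over $X$ of
$\beta=\frac{r}{4\pi^2}\tr(F\wedge F)$.
\end{lemma}
\begin{proof}
The form $\beta$ is integrable, and represents $\Delta(E)$ on $X\setminus Z$. Let
$\psi$ be a constant form of degree $2n-4>0$. Near a point of $Z$ write
$\psi=d\eta$, where $\eta$ has linear coefficients vanishing at that point.
Subtract $d(\chi_\epsilon\eta)$ from $\psi$ at each such point, with $\chi_\epsilon$
a cut-off function at scale $\epsilon$. The resulting forms $\psi_\epsilon$ are
uniformly bounded and cohomologous to $\psi$. They have compact support in
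$X\setminus Z$, and converge to $\psi$ there. Hence
$\Delta(E)\cdot[\psi]=\int\beta\wedge\psi_\epsilon\to\int\beta\wedge\psi$.
\end{proof}

In particular $\Delta=\Delta(E)$ has type $(2,2)$. Let $I$ be any $g$-orthogonal
complex structure on $V$, and let $W,W'$ be $I$-invariant subspaces. Put
$$\tau_I(W,W')=\sum_{v,w}\Delta(v,Iv,w,Iw),\qquad C^I_W=\sum_vF(v,Iv),$$
where $v$ and $w$ run over real orthonormal bases of $W$ and $W'$. The
Hermite--Einstein equation says that $C^J_V=0$.

Write $\la a,b\ra$ for the average of $-\tr(ab)$ over $X$, and
$\kappa=r/2\pi^2$. By the lemma, $\Delta(v,Iv,w,Iw)/\kappa$ equals
$$\la F(v,w),F(Iv,Iw)\ra-\la F(v,Iw),F(Iv,w)\ra-\la F(v,Iv),F(w,Iw)\ra.$$
Replacing $w$ by $Iw$ shows that the first two terms have the same sum. So
\begin{equation}\label{eq:energy}
\kappa^{-1}\tau_I(W,W')=2\sum_{v,w}\la F(v,w),F(Iv,Iw)\ra-\la C^I_W,C^I_{W'}\ra.
\end{equation}
In particular, with $\|F\|^2=\sum_{v,w}\|F(v,w)\|^2$,
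\begin{equation}\label{eq:lubke}
\tau_J(V,V)=2\kappa\|F\|^2.
\end{equation}

\subsection{Rigidity}
We first note that strong irreducibility excludes flat pieces in $\End_0E$.

\begin{lemma}\label{lem:flat}
If $E$ is strongly irreducible, then $\End_0E|_{X\setminus Z}$ has no non-zero
parallel subbundle on which $\nabla$ is flat.
\end{lemma}
\begin{proof}
Since $\pi_1(X\setminus Z)=\Lambda$ is abelian, such a subbundle would contain a
flat line bundle $P$, which extends to $X$. We get a non-zero trace-free map
$E\otimes P\to E$. It is an isomorphism by Lemma \ref{lem:irr}(c), so $P^r$ is
trivial. On an isogenous cover $P$ itself is trivial, and the map becomes a
non-scalar endomorphism of an irreducible sheaf.
\end{proof}

\begin{defn}
A rational class $\Delta$ of type $(2,2)$ on a complex torus is {\it tight} if it
has the following three properties.
\begin{itemize}
\item[(P)] $\Delta[v,w]\ge0$ for all $v,w\in V$.
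\item[(S)] There is no decomposition $V=V_1\oplus V_2$ into non-zero complex
subspaces with $\Delta[v_1,v_2]=0$ for all $v_1\in V_1$, $v_2\in V_2$.
\item[(Q)] Suppose the quaternions $\HH$ act on $V$, with $i$ acting as $J$ and
with the unit quaternions preserving $\Delta$. Then there is no decomposition
$V=V_+\oplus V_-$ into $\HH$-submodules with $\Delta|_{V_+}=\Delta|_{V_-}=0$.
\end{itemize}
\end{defn}
The subspaces in (S) and (Q) are not assumed to be rational.

\begin{prop}\label{prop:tight}
If $E$ is strongly irreducible of rank $r\ge2$, then $\Delta(E)$ is tight.
\end{prop}
\begin{proof}
We are free to choose $g$, because $E$ is stable for every K\"ahler class. By
Lemma \ref{lem:flat}, $F$ is non-zero for each choice.

Property (P). We may assume that $v,w$ are independent over $\C$. Complete them to
a complex basis $v,w,u_3,\dots,u_n$, and let $g$ be the metric with unitary basis
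$v,w,\epsilon u_3,\dots,\epsilon u_n$. Then
$\tau_J(V,V)=8\Delta[v,w]+O(\epsilon^2)$, and (P) follows from (\ref{eq:lubke}).

Property (S). Given such a decomposition, choose $g$ to make it orthogonal. Then
$C^J_{V_2}=-C^J_{V_1}$, and (\ref{eq:energy}) gives
$$0=\kappa^{-1}\tau_J(V_1,V_2)=2\sum_{v\in V_1,\,w\in V_2}\|F(v,w)\|^2+\|C^J_{V_1}\|^2.$$
So $F(V_1,V_2)=0$. Let $\mathcal S$ be the real span of the sections
$$\nabla_{a_1}\dots\nabla_{a_l}F(b,c),\qquad l\ge0,\quad a_1,\dots,a_l,b,c\in V_1.$$
For $a\in V_2$ the Bianchi identity gives $\nabla_aF(b,c)=0$, and $\nabla_a$
commutes with each $\nabla_{a_j}$. Hence $\nabla_a$ annihilates $\mathcal S$. In
particular $\mathcal S$ is stable under $\nabla_v$ for all $v\in V$.

The values of $\mathcal S$ span a parallel subbundle. Indeed, let $\phi$ be a
parallel covector field along a line segment in $X\setminus Z$, which annihilates
$\mathcal S$ at the initial point. For $s\in\mathcal S$ the function $\phi(s)$ is
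real analytic and vanishes to infinite order at that point, so it is zero. Let
$\mathcal G\subset\End_0E$ be the complexification of this subbundle, and $R$ its
curvature. For $a\in V_2$ and $v\in V$ the operator $[\nabla_a,\nabla_v]$
annihilates $\mathcal S$. Thus $\iota_aR=0$.

Suppose $\mathcal G\ne0$. The orthogonal projection onto $\mathcal G$ is parallel,
hence holomorphic, and extends over $Z$. So $\mathcal G$ extends to a direct
summand of the reflexive sheaf $\End E$. Its curvature $R$ is the restriction of
$\ad F$, so it is square integrable and primitive. It is trace-free because
$\mathcal G$ is real. Therefore Lemma \ref{lem:cw} and (\ref{eq:lubke}) apply to
$\mathcal G$. The first shows that the subspace
$$\{a\in V\ |\ \iota_a\Delta(\mathcal G)=0\}$$
contains $V_2$. This subspace is rational and complex, and $X$ is simple, so
$\Delta(\mathcal G)=0$. The second then gives $R=0$, contrary to Lemma
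\ref{lem:flat}. Hence $\mathcal G=0$ and $F(V_1,V_1)=0$. By symmetry
$F(V_2,V_2)=0$. So $F=0$, a contradiction.

Property (Q). Given the action and the decomposition, choose $g$ invariant under
the unit quaternions. Each $I\in\{i,j,k\}$ is conjugate to $J$ by a unit
quaternion, so $\tau_I(V,V)=\tau_J(V,V)$. By (\ref{eq:energy}) this reads
$$2\la F,I^*F\ra-\|C^I_V\|^2=2\|F\|^2.$$
The Cauchy--Schwarz inequality now gives $I^*F=F$. Since $j$ anticommutes with $J$,
we obtain $C^J_{V_\pm}=-C^J_{V_\pm}=0$. Then $\tau_J(V_\pm,V_\pm)=0$ and
(\ref{eq:energy}) imply $F(V_+,V_+)=F(V_-,V_-)=0$.

For $a,b\in V_+$ and $u\in V_-$ put $B(a,b,u)=\nabla_aF(b,u)$. By the Bianchi
identity $B$ is symmetric in $a$ and $b$. Also $B(a,Ib,u)=-B(a,b,Iu)$ for
$I\in\{i,j,k\}$. These two facts give $B(a,Ib,u)=B(Ia,b,u)$. Consequently
$$B(a,kb,u)=B(ia,jb,u)=B(jia,b,u)=-B(ka,b,u)=-B(a,kb,u),$$
so $B=0$. Exchanging $V_+$ and $V_-$, we find that all the sections $F(v,w)$ are
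parallel. By Lemma \ref{lem:flat} they vanish, a contradiction.
\end{proof}

\section{Spin tori}

Throughout this section $X$ is simple. Its Hodge group $M$ is the smallest
algebraic subgroup of $GL(\Lambda\otimes\Q)$ whose real points contain the circle
$e^{tJ}$. It is connected and fixes all Hodge classes. It acts irreducibly on
$\Lambda\otimes\Q$, so it is reductive. We denote by $\mm\subset\End(V)$ the Lie
algebra of $M(\R)$.

\subsection{The exceptional tori}
\begin{defn}
A simple torus $X$ is a {\it spin torus} if there are a real quadratic space
$U=U_1\perp\dots\perp U_d$ of signature $(3,m)$, with all $U_j$ of the same
dimension $h\ge2$, and an isomorphism
$$\mm\cong\so(U_1)\oplus\dots\oplus\so(U_d)\subset\so(U),$$
such that

a) $J$ acts as twice the infinitesimal rotation of a positive plane in $U_1$, and
as zero on the orthogonal complement of that plane;

b) a multiple of $V_\C$ is isomorphic to a multiple of the restriction of the
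spin representation, or of a half-spin representation, of $\so(U_\C)$.
\end{defn}

\begin{remark}
These conditions describe the Kuga--Satake construction \cite{De}, \cite{Ch} for
a weight two Hodge structure $U$ with $h^{2,0}=1$ and with the signature of a
non-projective hyperk\"ahler period. The case $d>1$ corresponds to real or Salem
multiplication \cite{BGS}. We do not require $U$ to be defined over $\Q$, so
twisted forms are allowed.
\end{remark}

\begin{lemma}\label{lem:power}
The dimension of a spin torus is a power of two.
\end{lemma}
\begin{proof}
By (b), the number of weights of $V_\C$ is a power of two, and they have a common
multiplicity $\ell$. The irreducible constituents are tensor products of spin or
half-spin representations of the $\so(U_j)$, so their weights have multiplicity
one. Hence $\ell$ is the index of the division algebra $D=\End(X)\otimes\Q$ over
its center $K$.

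If $h=2$, then $M$ is commutative and $\ell=1$. Otherwise $M$ is semisimple. By
Tits \cite[\S3]{Ti}, the class in $\mathrm{Br}(K)$ attached to a Galois invariant
highest weight is additive in that weight and trivial on the root lattice. Here
four times any weight lies in the root lattice, so $4[D]=0$. The index and the
exponent of $D$ have the same prime divisors.
\end{proof}

\subsection{Two consequences of tightness}
From now until the end of the section, $X$ carries a tight class $\Delta$ and is
not an abelian variety. We will use Deligne's criterion \cite[2.11]{De}: if
conjugation by $J$ is a Cartan involution of $M_\R$, then the Hodge structure is
polarizable. So under our assumption it is not a Cartan involution.

Let $\aa$ be the Lie algebra of a maximal split torus in the centralizer of $J$ in
$M_\R$.

\begin{lemma}\label{lem:split}
Either $\aa=0$, or $\aa=\R\xi$ with $\xi^2=1$.
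\end{lemma}
\begin{proof}
The weight spaces $V_\lambda$ of $\aa$ are complex subspaces. Invariance of
$\Delta$ gives $\Delta[v,w]=0$ for $v\in V_\lambda$, $w\in V_{\lambda'}$, unless
$\lambda+\lambda'=0$. Fix a weight $\lambda$, let $V_1=V_\lambda+V_{-\lambda}$, and
let $V_2$ be the sum of the other weight spaces. By (P), $\Delta[v,w]$ is a
semipositive quadratic form in each argument, and the zeros of such a form make
up a linear subspace. So $\Delta[v,w]=0$ for all $v\in V_1$, $w\in V_2$. By (S),
$V_2=0$. Since $\aa$ acts faithfully, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:su2}
Let $\mathfrak s\subset\mm$ be isomorphic to $\su(2)$, with
$0\ne[J,\mathfrak s]\subset\mathfrak s$. Then $J\in\mathfrak s$, and $\mathfrak s$
acts on $V$ as the imaginary quaternions of an $\HH$-module structure.
\end{lemma}
\begin{proof}
Write $J=J_0+J_1$, with $0\ne J_1\in\mathfrak s$ and $[J_0,\mathfrak s]=0$. Both
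terms are semisimple. The eigenvalues of $\ad J$ lie in $\{0,\pm2i\}$, so $J_1$ has
eigenvalues $ia,i(a-2),\dots,-ia$ on the irreducible $\mathfrak s$-module of
dimension $a+1$. As $J^2=-1$, only $a=0$ and $a=1$ occur in $V_\C$, and $J_0=0$ on
the part with $a=1$. Let $V=V_0\oplus V_1$ be the corresponding decomposition into
complex subspaces.

Choose $w\in\exp\mathfrak s$ with $wJ_1w^{-1}=-J_1$. It fixes $\Delta$ and acts
trivially on $V_0$. For $v\in V_1$ and $u\in V_0$ we get
$$\Delta[v,u]=\Delta(wv,wJv,u,Ju)=-\Delta[wv,u].$$
By (P) both sides vanish. Since $V_1\ne0$, (S) gives $V_0=0$.
\end{proof}

\subsection{The weights}
Choose a maximal torus $T$ of $M_\R$ whose Lie algebra contains $J$ and $\aa$. Let
$\ttt\subset\mm_\C$ be the real span of its cocharacters, and $S\subset\ttt^*$ the
set of weights of $V_\C$. The element $\mu=-iJ$ lies in $\ttt$, and
$\chi(\mu)=\pm1$ for all $\chi\in S$.

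Any $\sigma\in\mathrm{Aut}(\C)$ acts on $V_\C=\Lambda\otimes\C$, and $x\sigma$
normalizes $T_\C$ for suitable $x\in M(\C)$. The maps $x\sigma$ which do so act on
the cocharacters, hence linearly on $\ttt$. They form a group
$\Gamma_0\subset GL(\ttt)$ which permutes the weights and the roots, and so is
finite. It contains the Weyl group. It also contains complex conjugation $c$,
which is $+1$ on $\aa$ and $-1$ on a complement.

The orbit $\Gamma_0\mu$ spans $\ttt$. Indeed, its span is rational and Weyl
invariant, so it comes from a maximal torus of a connected normal subgroup of
$M_\C$. That subgroup is stable under $\mathrm{Aut}(\C)$ and contains the circle
$e^{tJ}$, so it is $M_\C$.

Let $\Gamma$ be the group generated by $\Gamma_0$ and $-1$. Fix a
$\Gamma$-invariant scalar product on $\ttt$, and denote by $s_e$ the reflection in
a vector $e$.

\begin{lemma}\label{lem:cube}
After rescaling the scalar product, $\Gamma\mu=\{\pm e_1,\dots,\pm e_s\}$ for an
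orthonormal basis of $\ttt$ with $e_1=\mu$. If $\aa\ne0$, we may take $e_2=\xi$.
All $s_{e_i}$ lie in $\Gamma$. In the dual basis $\varepsilon_i$, the set $S$
consists of all vectors $(\pm1,\dots,\pm1)$, or of those of one parity.
\end{lemma}
\begin{proof}
We first find $\eta\in\ttt$ with $s_\eta\in\Gamma$ and $\chi(\eta)=\pm1$ for all
$\chi\in S$. If $\aa\ne0$, take $\eta=\xi$. Then $s_\eta=-c$ by Lemma
\ref{lem:split}.

If $\aa=0$, then the centralizer of $J$ is compact. Each root $\alpha$ satisfies
$\alpha(\mu)\in\{0,\pm2\}$, and those with $\alpha(\mu)=0$ are compact. If all the
others were non-compact, conjugation by $J$ would be a Cartan involution. So there
is a compact root with $\alpha(\mu)=2$. Lemma \ref{lem:su2}, applied to its
$\su(2)$, shows that $\mu$ is proportional to the coroot. Thus $s_\mu$ is in the
Weyl group, and we take $\eta=\mu$.

Normalize $\eta$ to have length one. The set $\tilde S=S\cup-S$ is
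$\Gamma$-invariant, so its elements take the values $\pm1$ on $\Gamma\eta$ and on
$\Gamma\mu$. For $e\in\Gamma\eta$, $e'\in\Gamma\eta\cup\Gamma\mu$ and
$\chi\in\tilde S$ we have $s_e\in\Gamma$ and
\begin{equation}\label{eq:refl}
\chi(s_ee')=\chi(e')-2(e,e')\chi(e).
\end{equation}
All three values of $\chi$ here are $\pm1$, so $(e,e')\in\{0,\pm1\}$. Hence
$\Gamma\eta$ is an orthonormal system together with its negatives.

Since $\Gamma\mu$ spans $\ttt$, some $e\in\Gamma\eta$ has $(e,\mu)=1$. Then
(\ref{eq:refl}) forces $\chi(\mu)=\chi(e)$ for all $\chi$, that is, $\mu=e$. So
$\Gamma\eta=\Gamma\mu$, and the orthonormal system is a basis. Note that
$\xi\ne\pm\mu$, since $c\xi=\xi$ and $c\mu=-\mu$.

Finally, $\Gamma_0$ has index at most two in $\Gamma$, and the $s_{e_i}$ are
conjugate. So $\Gamma_0$ contains all products $s_{e_i}s_{e_j}$. The set $S$
consists of sign vectors and is stable under these products.
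\end{proof}

\begin{thm}\label{thm:hodge}
A simple complex torus with a tight class is an abelian variety or a spin torus.
\end{thm}
\begin{proof}
We keep the assumptions and notation above.

Step 1: the complex Lie algebra. A root is a difference of two weights, so its
coordinates lie in $\{0,\pm2\}$. Its reflection belongs to $\Gamma$, so it is a
signed permutation of the $e_i$. Hence every root has the form
$\pm2\varepsilon_i$ or $\pm2\varepsilon_i\pm2\varepsilon_j$. The root system is
stable under $\Gamma$, which contains all sign changes and is transitive on the
coordinate axes. So the indices fall into $d$ blocks of the same size $l$, and the
root system is $B_l^d$ or $D_l^d$. Here $D_1$ is empty, $B_1=A_1$ and $D_2=A_1^2$.
Thus
$$\mm_\C\cong\so(h,\C)^d,\qquad h=2l+1\ \text{or}\ h=2l.$$
On the standard representation of its own block, $e_i$ has the simple eigenvalues
$\pm2$, and all its other eigenvalues are zero.

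By Lemma \ref{lem:cube}, the constituents of $V_\C$ are tensor products of spin or
half-spin representations of all the blocks. They are permuted transitively by
$\mathrm{Aut}(\C)$, because $X$ is simple, so they have equal multiplicities.
Therefore all weights in $S$ have the same multiplicity. If $h$ is odd, the Weyl
group contains all sign changes and $S$ consists of all sign vectors. Comparing
characters gives condition (b) of the definition.

Step 2: the real forms. Since $ce_i=\pm e_i$, each block is the complexification of
an ideal $\mm_j\subset\mm$, and its standard representation is self-conjugate. So
either $\mm_j=\so(U_j)$ for a real quadratic space $U_j$, or $h=2l\ge4$, the
standard representation is quaternionic, and $\mm_j=\so^*(2l)$. Number the blocks
so that $J\in\mm_1$.

Let $j\ne1$, so that $\mm_j$ centralizes $J$. If $\mm_j$ does not contain $\xi$, it
is compact by Lemma \ref{lem:split}. We then take $U_j$ negative definite. If
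$\xi\in\mm_j$, the standard representation is real, because $\xi$ has a simple real
eigenvalue on it. The split rank is one, and we take $U_j$ of signature $(1,h-1)$.

Suppose $\mm_1=\so^*(2l)$. Then $J$ lies in a maximal compact subalgebra
$\mathfrak u(l)$, where it is conjugate to $\pm\mathrm{diag}(2i,0,\dots,0)$. The
$\su(2)$ in the upper left corner contradicts Lemma \ref{lem:su2}. So
$\mm_1=\so(U_1)$. The element $J$ rotates a definite plane $P\subset U_1$, which we
take to be positive. This gives condition (a).

Step 3: the signature. Suppose $P^\perp\subset U_1$ contained a positive plane.
Then $J$ would lie in a subalgebra $\so(4)=\su(2)\oplus\su(2)$ and have non-zero
components in both summands. This again contradicts Lemma \ref{lem:su2}. So $U_1$
has two or three positive squares. There are three cases.

If $\aa=0$, all other $U_j$ are negative definite. Signature $(2,h-2)$ for $U_1$
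would make conjugation by $J$ a Cartan involution. So $U_1$ has three positive
squares.

If $\xi\in\mm_1$, all other $U_j$ are negative definite, and $P^\perp$ is
indefinite because $\xi\in\so(P^\perp)$. Again $U_1$ has three positive squares.

If $\xi\in\mm_j$ with $j\ne1$, then $P^\perp$ is definite by Lemma \ref{lem:split}.
So $U_1$ has signature $(2,h-2)$ or $(3,0)$. In the second case $\mm_1=\su(2)$
defines an action of $\HH$ which commutes with $\xi$, by Lemma \ref{lem:su2}. The
eigenspaces $V_\pm$ of $\xi$ are then $\HH$-submodules. The form $\Delta$ vanishes
on each of them, since it is invariant under $e^{t\xi}$. This contradicts (Q). So
$U_1$ has two positive squares, $U_j$ has one, and the others have none.

In all cases $U=U_1\perp\dots\perp U_d$ has signature $(3,m)$.
\end{proof}

On a two-dimensional torus the class of a point is tight. Hence every simple torus
of dimension at most two is an abelian variety or a spin torus.

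\section{Classification of sheaves}

\begin{defn}
A complex torus is {\it tame} if none of its simple factors is an abelian variety
or a spin torus.
\end{defn}

Tameness passes to subtori, quotients and isogenous tori. The simple factors of a
tame torus have dimension at least three. So by Lemma \ref{lem:ueno}, its proper
analytic subsets have codimension at least three. By Lemma \ref{lem:power}, a
simple non-algebraic torus whose dimension is not a power of two is tame.

Proposition \ref{prop:tight} and Theorem \ref{thm:hodge} together give the
following.

\begin{thm}\label{thm:simple}
If a simple complex torus carries a strongly irreducible sheaf of rank at least
two, then it is an abelian variety or a spin torus.
\end{thm}

\subsection{The relative statement}
In the next theorem, pulling back by an isogeny $\pi$ includes replacing $Y$ by the
identity component of $\pi^{-1}(Y)$.

\begin{thm}\label{thm:relative}
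Let $X$ be any complex torus, $Y\subset X$ a tame subtorus, and $p:X\to X/Y$ the
projection. After pull-back by an isogeny, every strongly irreducible sheaf $E$ on
$X$ has the form $L\otimes p^*E'$, where $L$ is a line bundle and $E'$ is strongly
irreducible on $X/Y$.
\end{thm}
\begin{proof}
Strong irreducibility of $E'$ is automatic once it is reflexive. So by induction we
may assume that $Y$ is simple, of dimension $\nu$. Let $r$ be the rank of $E$. After
pulling back by multiplication by $r$ and twisting by a line bundle, we have
$c_1(E)=0$. Let $a,q:X\times Y\to X$ be the addition and the projection, and let
$E_x$ be the restriction of $a^*E$ to $\{x\}\times Y$.

Step 1. For $N\ge1$ and $\lambda\in\NS(Y)$ put
$$\Sigma_{N,\lambda}=\{(x,L)\in X\times\Pic^\lambda(Y)\ |\ \Hom([N]^*E_x,L)\ne0\},$$
where $[N]$ is multiplication by $N$. By Serre duality the condition says that
$H^\nu(Y,[N]^*E_x\otimes L^{-1})\ne0$. So $\Sigma_{N,\lambda}$ is the support of a top
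direct image, and is analytic. By Theorem \ref{thm:simple} and Lemma
\ref{lem:irr}(a), a general $x$ lies in the projection of one of these countably
many sets. Hence one of them projects onto $X$. Replacing $E$ by $[N]^*E$, we may
assume that $N=1$.

The general fiber of $\Sigma_{1,\lambda}\to X$ is finite, since it consists of
Jordan--H\"older factors of $E_x$ in the category of Lemma \ref{lem:irr}(c). The
torus $\Pic^0(Y)$ is simple and non-algebraic. By Lemma \ref{lem:ueno}(b), a
component of $\Sigma_{1,\lambda}$ which dominates $X$ is an unramified cover of $X$.
After pulling back to this cover we have a holomorphic map $\ell:X\to\Pic(Y)$ with
$\Hom(E_x,\ell(x))\ne0$ for all $x$.

Step 2. Let $\mathcal L$ be a line bundle on $X\times Y$ which induces $\ell$, and
put $\mathcal K=a^*E^\vee\otimes\mathcal L$. This sheaf is irreducible: a subsheaf of
intermediate rank would give one on a general slice $X\times\{y\}$. The evaluation
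map $q^*q_*\mathcal K\to\mathcal K$ has positive rank by Step 1, so it is generically
surjective. Thus for general $x$ the reflexive sheaf $E_x^\vee\otimes\ell(x)$ is
generically generated by its sections. By Lemma \ref{lem:irr}(c,d) it is trivial.

It follows that $\ell(x)^r\cong\det E_x$ for general $x$. The right side does not
depend on $x$, because $\det E\in\Pic^0(X)$ is translation invariant. So $\ell$ is
constant, with value in $\Pic^0(Y)$. This value extends to a line bundle on $X$.
After another twist, $E$ is trivial on the general fiber of $p$.

Step 3. The sheaf $E'=p_*E$ is reflexive, since preimages of sets of codimension two
have codimension two. It has rank $r$, and $u:p^*E'\to E$ is an isomorphism on the
general fiber. It remains to see that $u$ has rank $r$ at the general point of
$p^{-1}(D)$, for each prime divisor $D\subset X/Y$.

Let $t$ be a local equation of $D$ at a smooth point. The map
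$E'/tE'\to p_*(E/tE)$ is injective, and $E/tE$ is torsion free on $p^{-1}(D)$ because
$E$ is reflexive. So for general $b\in D$, the $r$-dimensional fiber of $E'$ at $b$
embeds in the space of sections of the torsion free sheaf $E|_{p^{-1}(b)}$. By Lemma
\ref{lem:irr}(d), $u$ has rank $r$ at the general point of $p^{-1}(b)$. Thus $u$ is an
isomorphism in codimension one between reflexive sheaves, hence an isomorphism.
\end{proof}

\subsection{Tame tori}
We can now prove the main result.

\begin{thm}\label{thm:tame}
Let $X$ be a tame complex torus.

a) Every irreducible sheaf on $X$ is a theta bundle.

b) Every reflexive sheaf on $X$ is locally free, and has a filtration by subbundles
whose quotients are irreducible theta bundles.

c) The category $D^b_{\rm coh}(X)$ is generated, as a triangulated category, by the
theta bundles on translates of subtori (points included).
\end{thm}
\begin{proof}
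a) By Theorem \ref{thm:relative} with $Y=X$, strongly irreducible sheaves on tame tori
are line bundles. Let $E$ be irreducible. By Lemma \ref{lem:irr}(a), some pull-back
$\pi^*E$ contains a line bundle $L$. Since $\pi$ is finite and unramified, we get a
non-zero map $\pi_*L\to E$. Choose such a pair $(\pi,L)$ with $\deg\pi$ minimal.

Suppose $L$ were isomorphic to its translate by some $0\ne x\in\ker\pi$. Then it would
descend to the quotient by the cyclic group $\la x\ra$. So $\pi_*L$ would be a direct
sum of theta bundles of smaller rank, contrary to minimality. Thus $\pi^*\pi_*L$ is a
sum of pairwise non-isomorphic line bundles, permuted transitively by $\ker\pi$. By
Lemma \ref{lem:irr}(c), $\pi_*L$ is irreducible and $\pi_*L\to E$ is an isomorphism.

b) Let $E$ be reflexive, and $E_1\subset E$ a saturated subsheaf of the smallest
positive rank. It is irreducible, so it is a theta bundle. The quotient $Q=E/E_1$
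agrees with $Q^{\vee\vee}$ outside an analytic set of codimension at least three. Let
$j$ be the inclusion of the complement of this set. Since $E_1$ is locally free,
$R^1j_*j^*E_1=0$ by Scheja's theorem \cite{BSt}. So
$E=j_*j^*E\to j_*j^*Q=Q^{\vee\vee}$ is surjective, and $Q$ is reflexive. Now use
induction on the rank.

c) Any sheaf has a finite filtration whose quotients are torsion free sheaves on
reduced irreducible subvarieties. These subvarieties are translates of tame subtori.
A torsion free sheaf on one of them embeds in its reflexive hull, with a cokernel of
smaller support. So (c) follows from (b) by induction on the dimension of the support.
\end{proof}

\begin{cor}\label{cor:chern}
Let $X$ be simple and tame. The $\Q$-span of the Chern classes of coherent sheaves on
$X$ is the subring of $H^*(X,\Q)$ generated by $\NS(X)$ and the class of a point.
\end{cor}
\begin{proof}
We have $\ch(\pi_*L)=(\deg\pi)e^\lambda$, where $\lambda\in\NS(X)\otimes\Q$ is defined by
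$\pi^*\lambda=c_1(L)$. By Theorem \ref{thm:tame}(c), all Chern characters lie in the
subring, and hence so do all Chern classes. Conversely, the subring is spanned by the
Chern classes of direct sums of line bundles and of the structure sheaf of a point.
\end{proof}

\begin{cor}\label{cor:res}
If a complex torus contains a non-zero tame subtorus, then the ideal of a point is not
a quotient of a vector bundle. For a simple torus $X$ whose dimension is not a power of
two, the following are equivalent:

a) $X$ is projective;

b) every coherent sheaf on $X$ is a quotient of a vector bundle;

c) the ideal of a point is a quotient of a vector bundle;

d) some reflexive sheaf on $X$ is not locally free.
\end{cor}
\begin{proof}
In dimension at least three the ideal of a point has projective dimension at least two.
So the kernel of a surjection from a vector bundle onto it is reflexive and not locally
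free. This proves (c)$\Rightarrow$(d). It also proves the first statement, by
restriction to the translate of the tame subtorus through the point. The implications
(a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. Theorem \ref{thm:tame}(b) and Lemma
\ref{lem:power} give (d)$\Rightarrow$(a).
\end{proof}

\section{Indefinite polarizations}

Consider a connected real analytic family of tori with a principal polarization
$\theta$ of index $k$, where $0<k<n$ and $n\ge3$. Assume that the monodromy is Zariski
dense in $Sp(2n)$. One example is the family of all such tori, studied in \cite{Zh}.
Another is the family of intermediate Jacobians of Calabi--Yau threefolds with
$h^{2,1}\ge2$ and Zariski dense monodromy, such as the smooth quintics \cite{Be}. For
these $k=1$, with a suitable sign of $\theta$.

A general member $X$ has Hodge group $Sp(2n)$. To see this, pass to the universal cover
of the base. Each of the countably many rational Lie subalgebras of $\mathfrak{sp}(V)$
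contains $J$ either identically or on a set of measure zero. So for a general member,
$\mm$ is the smallest one which contains $J$ identically. It is normalized by the
monodromy, hence equals $\mathfrak{sp}(V)$.

Therefore $X$ is simple and $\NS(X)=\Z\theta$. It is not algebraic, since $\theta$ is
indefinite. It is not a spin torus, since $\mathfrak{sp}(2n,\C)$ is not an orthogonal Lie
algebra for $n\ge3$. So $X$ is tame.

A theta bundle $E$ of rank $r$ on $X$ has a {\it slope} $t\in\Q$, defined by
$\ch(E)=re^{t\theta}$. Let $E'$ be a second one, of rank $r'$ and slope $t'>t$. On a
common cover, $E^\vee\otimes E'$ is a sum of line bundles of index $k$. By the index
theorem \cite{BL}, $\Ext^i(E,E')$ vanishes for $i\ne k$, and $\Ext^i(E',E)$ vanishes for
$i\ne n-k$. The space $\Ext^k(E,E')$ has dimension $rr'(t'-t)^n$. It consists of the
theta forms on the cover which are invariant under the deck group.

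Call a bundle {\it pure of slope $t$} if it is an iterated extension of theta bundles of
slope $t$.

\begin{cor}
Let $X$ be a general member of a family as above.

a) If $2\le k\le n-2$, every reflexive sheaf on $X$ is a direct sum of pure bundles.

b) If $k=1$, every reflexive sheaf on $X$ has a unique filtration by subbundles with pure
quotients of strictly decreasing slopes.
\end{cor}
\begin{proof}
Start from the filtration of Theorem \ref{thm:tame}(b). In case (a), $\Ext^1$ vanishes
between any two different slopes. In case (b) it vanishes from a larger slope to a
smaller one, so adjacent quotients in the wrong order can be exchanged. Uniqueness holds
because there are no maps between bundles of different slopes.
\end{proof}

Thus on the general intermediate Jacobian above, theta bundles of different slopes are
glued by theta forms of degree one, and no other irreducible objects occur apart from
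points.

Corollary \ref{cor:chern} also applies to Hodge classes which are positive, and for which
the orthogonality condition of \cite{Vo} therefore fails. Let $K$ be a totally real field
of degree $d\ge2$, and $\Lambda\otimes\Q=K^4$. Then $V=\bigoplus_\sigma V_\sigma$, with
volume forms $\det_\sigma$ on the summands. Choose $J$ general among the complex
structures which preserve each $V_\sigma$ and induce its orientation. The argument above,
with $SL_4(K)$ in place of the monodromy, shows that $M=\mathrm{Res}_{K/\Q}SL_4$. So $X$ is
simple and $\NS(X)=0$. It is not a spin torus, because $J$ has a non-zero component in
every simple factor of $\mm$. The class $\sum_\sigma\det_\sigma$ is rational and is
represented by a strongly positive $(2,2)$-form. Nevertheless, every coherent sheaf on
$X$ has $c_2=0$.

Finally, the conclusions do fail for some spin tori. In dimension two, Corollary
\ref{cor:res}(c) holds for every torus, by Schuster's theorem \cite{Sch}. In dimension
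four, Markman \cite[\S1.4]{Ma} constructs a five-dimensional family of tori, parameterized
by the periods of generalized Kummer manifolds. Its general member has
$\mm=\so(3,4)$ acting by the spin representation, so $\NS(X)=0$. Each member carries a
coherent sheaf whose second Chern class is a non-zero multiple of the Cayley class. It
remains open which other spin tori behave in this way.

\begin{thebibliography}{99}

\bibitem{BS} S. Bando and Y.-T. Siu, {\it Stable sheaves and Einstein--Hermitian metrics},
in: Geometry and Analysis on Complex Manifolds, World Scientific, 1994, 39--50.

\bibitem{BSt} C. B\u anic\u a and O. St\u an\u a\c sil\u a, {\it Algebraic Methods in the
Global Theory of Complex Spaces}, Wiley, 1976.

\bibitem{BGS} E. Bayer-Fluckiger, B. van Geemen and M. Sch\"utt, {\it Non-projective K3
surfaces with real or Salem multiplication}, arXiv:2511.19970.

\bibitem{Be} A. Beauville, {\it Le groupe de monodromie des familles universelles
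d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. 1194, Springer,
1986, 8--18.

\bibitem{BL} C. Birkenhake and H. Lange, {\it Complex Tori}, Progr. Math. 177,
Birkh\"auser, 1999.

\bibitem{Ca} F. Campana, {\it Bogomolov decomposition and compact K\"ahler manifolds of
algebraic dimension zero}, arXiv:2605.19713.

\bibitem{Ch} F. Charles, {\it Two results on the Hodge structure of complex tori},
arXiv:2106.11069.

\bibitem{De} P. Deligne, {\it La conjecture de Weil pour les surfaces K3}, Invent. Math. 15
(1972), 206--226.

\bibitem{DS} A. Dubickas and C. J. Smyth, {\it On the Remak height, the Mahler measure and
conjugate sets of algebraic numbers lying on two circles}, Proc. Edinburgh Math. Soc. 44
(2001), 1--17.

\bibitem{EF} G. Elencwajg and O. Forster, {\it Vector bundles on manifolds without divisors
and a theorem on deformations}, Ann. Inst. Fourier 32 (1982), no. 4, 25--51.

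\bibitem{Ho} J. Hotchkiss, {\it The period-index problem for complex tori},
arXiv:2301.09293.

\bibitem{Ma} E. Markman, {\it The monodromy of generalized Kummer varieties and algebraic
cycles on their intermediate Jacobians}, J. Eur. Math. Soc. 25 (2023), 231--321;
arXiv:1805.11574.

\bibitem{Mo} C. B. Morrey, {\it On the analyticity of the solutions of analytic non-linear
elliptic systems of partial differential equations, I}, Amer. J. Math. 80 (1958), 198--218.

\bibitem{Mukai} S. Mukai, {\it Semi-homogeneous vector bundles on an abelian variety},
J. Math. Kyoto Univ. 18 (1978), 239--272.

\bibitem{Sch} H.-W. Schuster, {\it Locally free resolutions of coherent sheaves on
surfaces}, J. Reine Angew. Math. 337 (1982), 159--165.

\bibitem{Ti} J. Tits, {\it Repr\'esentations lin\'eaires irr\'eductibles d'un groupe
r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971), 196--220.

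\bibitem{Ue} K. Ueno, {\it Classification Theory of Algebraic Varieties and Compact Complex
Spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem{Ve1} M. Verbitsky, {\it Hyperholomorphic bundles over a hyperk\"ahler manifold},
J. Algebraic Geom. 5 (1996), 633--669.

\bibitem{Ve2} M. Verbitsky, {\it Coherent sheaves on generic compact tori},
arXiv:math/0310329.

\bibitem{Vi} P. Vikash, {\it Classification of smooth minimal K\"ahler fourfolds without
effective divisors and surfaces}, arXiv:2607.04536.

\bibitem{Vo} C. Voisin, {\it A counterexample to the Hodge conjecture extended to K\"ahler
varieties}, Int. Math. Res. Not. 2002, no. 20, 1057--1075.

\bibitem{Zh} I. Zharkov, {\it Theta functions for indefinite polarizations}, J. Reine Angew.
Math. 573 (2004), 95--116.

\end{thebibliography}

\end{document}
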